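\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\Px}{\mathcal{P}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\mat}[4]{\begin{pmatrix}#1 & #2\\ #3 & #4\end{pmatrix}}

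\begin{document}

\title{Character varieties from link diagrams without tautness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen and Tsvietkova showed that matrix equations read from a taut diagram of a hyperbolic knot determine the canonical component of its character variety. We prove that every knot has a single diagram whose equations determine all components containing an irreducible character. The same holds for links and their components containing a Zariski dense representation with non-central meridians. Every non-abelian representation of a knot group solves the equations of some diagram. Finitely many diagrams give all of them, but the number needed is unbounded. We also disprove the conjecture that taut diagrams always exist: for large $n$, the closure of $(\sigma_1\sigma_2)^{3n}\sigma_1\sigma_2^{-1}$ is a hyperbolic knot that has none.
\end{abstract}

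\maketitle

\section{Introduction}

Let $D$ be a diagram of a knot $K$ in $S^3$. Petersen and Tsvietkova \cite{PT} attach matrices to the edges and crossings of $D$, and impose on them relations that are visible in the diagram. Every solution produces a representation of the knot group. Their main result \cite[Theorem 6.2, Corollary 6.3]{PT} is that when $K$ is hyperbolic and $D$ is \emph{taut}, the geometric representations are produced in this way, so that the equations determine the canonical component of the character variety. Tautness means that both checkerboard surfaces are incompressible, boundary incompressible, and free of simple closed curves that are accidental parabolics. Thistlethwaite and Tsvietkova \cite{TT} asked whether some hyperbolic link has no taut diagram, and it is conjectured in \cite{PT} that there is no such link.

We remove the hypotheses of tautness and hyperbolicity, and the restriction to the canonical component. Our main theorem, Theorem~\ref{main}, says that \emph{every knot has one diagram whose equations produce a Zariski open dense subset of every component containing an irreducible character}. It has a version for links, which covers all canonical components of hyperbolic links. It also says that \emph{a representation of a knot group is produced by some diagram exactly when it is non-abelian}. One cannot replace ``dense subset of'' by ``all of''. Finitely many diagrams produce all irreducible representations, but their number is at least the rank of the first homology group of the double branched cover (Proposition~\ref{sharp}).

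The other way to make the theorem of \cite{PT} unconditional would be to prove the conjecture. We show in Theorem~\ref{notaut} that it is false: \emph{infinitely many hyperbolic closed $3$-braid knots have no taut diagram}. In every diagram of such a knot, some checkerboard surface has a compressing disk or a boundary compressing disk.

The equations originate in \cite{TT}, which treats parabolic representations. The gluing equations of the octahedral decomposition \cite{KKY} are closely related, and they too degenerate at a crossing whose two meridians share a chosen fixed point. For the complete hyperbolic structure this never happens in a reduced alternating diagram \cite{TT,GMT,SY}. McPhail-Snyder \cite{McP} conjectured that every hyperbolic knot has a diagram in which it never happens, and Hang \cite{Hang} recently proved this. Hang's result is the closest to our main theorem. It applies to any one irreducible representation of a link group with parabolic meridians, and it preserves a given braid. Together with Corollary~\ref{open} below, it already yields the canonical component. The local move that we call an insertion is the five-crossing replacement of \cite{Hang}. Our contribution is to handle arbitrary meridians, for which sharing a fixed point is not a transitive relation, and to handle many representations in the same diagram.

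For ideal triangulations, Segerman \cite{Seg} and Goerner and Zickert \cite{GZ} recover missing components by enlarging the system of equations. Kalelkar, Schleimer and Segerman \cite{KSS} instead change the triangulation to suit one given representation, and conjecture that some triangulation yields all factors of the $A$-polynomial. Theorem~\ref{main} is an analogue of that conjecture for diagrams.

Concerning tautness, Dunfield \cite{Dun} found a hyperbolic knot with no $\pi_1$-essential non-orientable spanning surface. Every knot diagram with a crossing has a non-orientable checkerboard surface, so his knot has no taut diagram if incompressibility is understood as $\pi_1$-injectivity. The definition in \cite{PT} only forbids embedded compressing disks. For non-orientable surfaces this is a strictly weaker requirement (see \cite{Kin}), to which \cite{Dun} does not apply. Our examples have no taut diagram in either sense.

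\subsection{Notation}
Throughout, $L$ is an oriented link with $\ell$ components, written $K$ if it is a knot. Its exterior is $M$, with universal cover $\widetilde M$ and fundamental group $\Gamma$. Diagrams are connected and have at least one crossing. A diagram of $L$ comes with an isotopy from $L$ to the link it depicts, so that its Wirtinger generators are elements of $\Gamma$. The Wirtinger generator of an edge is its \emph{label}. Paths are read from left to right. Representations take values in $\SL$. Matrices act on $\CP$ by M\"obius transformations, and $\Fix A$ is the fixed set of $A$.

\subsection{Outline}
Section~\ref{background} collects facts about characters. In Section~\ref{setup} we write the equations for links and determine exactly which representations a given diagram produces. Section~\ref{moves} shows how to change a diagram so that it produces prescribed representations. Section~\ref{all} contains the main theorem and its sharpness. Section~\ref{braids}, which can be read independently, gives the knots with no taut diagram.

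\section{Background: Characters and Fixed Points}\label{background}

Let $X(L)$ be the $\SL$ character variety of $\Gamma$. Irreducible characters form a Zariski open subset, and each of them determines its representation up to conjugacy \cite{CS}. If $L$ is hyperbolic, a \emph{canonical component} is a component containing the character of a lift of the holonomy of the complete structure.

A matrix $A\neq\pm I$ has one or two fixed points, and every matrix commuting with $A$ in $\SL$ fixes each of them. Two matrices $A,B$ have a common fixed point exactly when $\tr[A,B]=2$.

\begin{definition}
A representation is \emph{dense} if its image is Zariski dense in $\SL$ and no meridian is sent to $\pm I$.
\end{definition}

For example, a lift of the holonomy of a hyperbolic link is dense.

\begin{lemma}\label{dense}
Let $K$ be a knot. An irreducible representation of $\Gamma$ with infinite image is dense. Every component of $X(K)$ that contains an irreducible character contains the character of a dense representation.
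\end{lemma}

\begin{proof}
A meridian normally generates $\Gamma$, so an irreducible representation does not send it to $\pm I$. A proper algebraic subgroup of $\SL$ acting irreducibly is finite or is the normalizer of a maximal torus. In the second case the meridians map outside the torus, and so they have order two in $\PSL$. The quotient of $\Gamma$ by the square of a meridian contains $\pi_1(\Sigma)$ with index two, where $\Sigma$ is the double branched cover. This subgroup maps into the torus. Since $H_1(\Sigma)$ is finite, the image is finite. This proves the first statement.

A component containing an irreducible character has dimension at least one, by Thurston's bound \cite[Proposition 3.2.1]{CS}. It therefore contains uncountably many irreducible characters. Only countably many characters come from representations with finite image.
\end{proof}

\section{Geometric Set-up: Equations and Decorations}\label{setup}

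\subsection{The equations}
Let $D$ be a diagram of $L$. At each crossing, a vertical \emph{crossing arc} in $M$ joins the underpass to the overpass. We call its endpoints \emph{vertices}, and let $\mu_b$ be the meridian of $\partial M$ through a vertex $b$. Each region of $D$ gives a disk in $M$, whose boundary alternates between crossing arcs and \emph{peripheral arcs} on $\partial M$. An oriented edge $E$ starting at $b$ carries a left and a right peripheral arc. They satisfy $\beta_E^{l}\simeq\mu_b^{g_E}\beta_E^{r}$ on $\partial M$, where $g_E=\pm1$ if $E$ joins an overpass and an underpass, and $g_E=0$ otherwise.

The following is the system of \cite[Algorithm 7.1]{PT}, with one meridian matrix for each component of the link.

\begin{definition}\label{equations}
Assign to the $j$-th component a matrix $\Mx_j\in\SL$, to each peripheral arc an element $\Px\in\PSL$, and to each crossing arc an element $\Cx\in\PSL$, of the forms
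\[
\Mx_j=\mat{m_j}{1}{0}{m_j^{-1}},\qquad
\Px=\pm\mat{v}{u}{0}{v^{-1}},\qquad
\Cx=\pm\mat{0}{c}{-c^{-1}}{0}.
\]
The assignment is a \emph{solution} if the following hold in $\PSL$.
\begin{enumerate}
\item (Commuting equations.) Each $\Px$ on the $j$-th component commutes with $\Mx_j$.
\item (Edge equations.) $\Px_E^{l}=\Mx_j^{g_E}\Px_E^{r}$ for each edge $E$ of the $j$-th component.
\item (Region equations.) The product of the $\Px^{\pm1}$ and $\Cx$ around each region is the identity.
\end{enumerate}
The set of solutions is denoted $V(D)$.
\end{definition}

Each $\Cx$ is an involution, so crossing arcs need no orientation.

\subsection{Decorations}
Every component $x$ of $\partial\widetilde M$ has a meridian $\mu_x\in\Gamma$ stabilizing it, and $\mu_{\gamma x}=\gamma\mu_x\gamma^{-1}$. A \emph{decoration} of a representation $\rho$ is a map $\xi$ from the set of these components to $\CP$ with $\xi(\gamma x)=\rho(\gamma)\xi(x)$; compare \cite{McP,KSS}. In particular $\xi(x)\in\Fix\rho(\mu_x)$. If no meridian is sent to $\pm I$, a decoration amounts to a choice of fixed point for one meridian of each component of $L$. There are then at least one and at most $2^\ell$ decorations.

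Suppose that a lift of a crossing arc joins $x$ to $y$. Then $\mu_x,\mu_y$ are simultaneously conjugate to the labels of the overpass and of either lower edge at that crossing.

\begin{definition}
The pair $(\rho,\xi)$ is \emph{admissible for $D$} if, whenever a lift of a crossing arc joins $x$ to $y$,
\[
\xi(y)\notin\Fix\rho(\mu_x)\quad\text{and}\quad \xi(x)\notin\Fix\rho(\mu_y).
\]
\end{definition}

By equivariance, it is enough to check one lift for each crossing.

\begin{prop}\label{dictionary}
For every diagram $D$ of every link, $V(D)$ is in bijection with the set of conjugacy classes of pairs $(\rho,\xi)$ that are admissible for $D$.
\end{prop}

\begin{proof}
The meridians $\mu_b$ and the right peripheral arcs cut $\partial M$ into squares. The complement in $M$ of $\partial M$ and the region disks consists of two open balls. Hence the fundamental groupoid of $M$, based at the vertices, is generated by the meridians, peripheral arcs and crossing arcs, and its defining relations are those of Definition~\ref{equations}.

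Start with a solution. Fix a vertex $b_0$ of $\widetilde M$. For any vertex $b$ of $\widetilde M$, let $f_b\in\PSL$ be the product of the matrices along a path from $b_0$ to $b$. By the previous paragraph $f_b$ is well defined, and $f_{\gamma b}=\bar\rho(\gamma)f_b$ for a homomorphism $\bar\rho\colon\Gamma\to\PSL$. If $b$ lies on $x$, and $x$ covers the $j$-th torus, put
\[
\xi(x)=f_b(\infty),\qquad A_x=f_b\Mx_jf_b^{-1}\in\SL.
\]
Neither depends on the choice of $b$ on $x$. Indeed, each $\Px$ fixes $\infty$, and it commutes with $\Mx_j$ in $\SL$ because a commutator of upper triangular matrices cannot be $-I$. The matrix $A_x$ lifts $\bar\rho(\mu_x)$, and $A_{\gamma x}=\bar\rho(\gamma)A_x\bar\rho(\gamma)^{-1}$. So the $A_x$ satisfy the Wirtinger relations, and define a lift $\rho$ of $\bar\rho$ with $\rho(\mu_x)=A_x$.

Let the crossing arc starting at $b$ end on $y$. Since $\Cx(\infty)=0$ and $\Mx_j(0)=m_j$, we have
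\begin{equation}\label{frame}
f_b(\infty)=\xi(x),\qquad f_b(0)=\xi(y),\qquad f_b(m_j)=\rho(\mu_x)\xi(y).
\end{equation}
As $m_j\neq0$, the pair $(\rho,\xi)$ is admissible.

Conversely, let $(\rho,\xi)$ be admissible, and let $m_j$ be the eigenvalue of $\rho(\mu_x)$ on the line $\xi(x)$. The three points on the right sides of \eqref{frame} are distinct, so \eqref{frame} defines a unique $f_b\in\PSL$ for each vertex, and $f_{\gamma b}=\rho(\gamma)f_b$. Assign $f_b^{-1}f_{b'}$ to a path in $M$ having a lift from $b$ to $b'$. This respects all relations of the groupoid. The element assigned to a peripheral arc fixes $\infty$, and the one assigned to a crossing arc exchanges $0$ and $\infty$. The matrix $f_b^{-1}\rho(\mu_x)f_b$ is upper triangular with first entry $m_j$ and sends $0$ to $m_j$, so it equals $\Mx_j$. We obtain a solution, which is unchanged when $(\rho,\xi)$ is conjugated. By \eqref{frame}, the two constructions are inverse to each other.
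\end{proof}

We say that $D$ \emph{produces} $\rho$, and its character, if some $(\rho,\xi)$ is admissible for $D$. The formula for $A_x$ is the formula for the Wirtinger generators in \cite{PT}, so for a knot these are exactly the representations returned by that algorithm.

\begin{definition}
A crossing is \emph{good} for $\rho$ if the images of the labels of the overpass and of a lower edge have no common fixed point.
\end{definition}

This does not depend on the choice of lower edge. It is also a Zariski open condition on the character, namely that the trace of a commutator differs from $2$.

\begin{cor}\label{open}
The characters for which all crossings of $D$ are good form a Zariski open set $U(D)\subset X(L)$. Each of them is produced by at least one and at most $2^\ell$ points of $V(D)$.
\end{cor}

\begin{proof}
For such a character no meridian is sent to $\pm I$, and every decoration is admissible.
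\end{proof}

\section{Changing the Diagram: Fingers and Insertions}\label{moves}

\subsection{Two moves}
In this section labels matter only up to inversion. Both moves below are isotopies of $L$, and they leave unchanged the labels outside the part of the plane where they take place.

\emph{Fingers.} Take an embedded path in the plane that starts on an edge, is transverse to the diagram, and avoids the crossings. Push a thin finger of the edge along the path, passing either over or under each edge that it meets. Suppose that the finger has label $u$ when it meets an edge with label $a$. Two crossings are created, and at each of them the labels generate $\langle u,a\rangle$. If the finger passes over, it keeps the label $u$. If it passes under, its label becomes $aua^{-1}$ or $a^{-1}ua$, according to the side from which it comes. In both cases the other edge has label $a$ on both sides of the finger.

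\emph{Insertions} (compare \cite{Hang}). Suppose that the tip of a finger with label $u$ lies in a corner at a crossing, between the overpass with label $y$ and a lower edge with label $z$. Push the tip diagonally through the crossing, at a height between the two strands, so that it runs once around the crossing. It passes twice under the upper strand and twice over the lower strand. The lower strand now passes under the finger before it reaches the overpass. The old crossing is thus replaced by five crossings. Up to conjugacy, their labels generate the groups
\begin{equation}\label{five}
\langle u,y\rangle\ \text{(twice)},\qquad \langle u,z\rangle\ \text{(twice)},\qquad \langle y,\,u^{\pm1}zu^{\mp1}\rangle .
\end{equation}

\subsection{Several dense representations at once}
We want a finger whose label makes all the groups in \eqref{five} irreducible for several representations. The diagram may have no such label, and a finger that acquires one may create crossings that are not good. We will arrange that this happens only along an initial part of the finger, and then use its tip to repair that part as well.

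\begin{lemma}\label{generic}
Let $\rho_1,\dots,\rho_N$ be dense representations and let $a$ be a meridian. There is $h\in\Gamma$ with the following property. Put $u_k=h^kah^{-k}$. For each $i$ and all $p,q\in\CP$, we have $\rho_i(u_k)(p)\neq q$ for all but finitely many $k$.
\end{lemma}

\begin{proof}
Write $A_i=\rho_i(a)$. By Selberg's lemma there is a finite index subgroup $\Gamma'$ of $\Gamma$ such that every $\rho_i(\Gamma')$ is torsion-free. Passing to a further subgroup of finite index, we may assume that the Zariski closure $\mathbf G$ of $(\rho_1,\dots,\rho_N)(\Gamma')$ in $\SL^N$ is connected, hence irreducible. It projects onto each factor.

The polynomial $H\mapsto\tr[H,A_iHA_i^{-1}]-2$ does not vanish identically on $\SL$, because $A_i\neq\pm I$ moves some pair of points off itself. So the product of these $N$ polynomials, one in each factor, does not vanish identically on $\mathbf G$. We obtain $h\in\Gamma'$ such that, for every $i$, the matrices $H=\rho_i(h)$ and $A=A_i$ satisfy
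\begin{equation}\label{disjoint}
A(\Fix H)\cap\Fix H=\emptyset .
\end{equation}
In particular $H\ne I$, so $H$ has infinite order.

In a suitable coordinate, $H$ belongs to the group $J$ of maps $z\mapsto\lambda z$, or to the group $J$ of maps $z\mapsto z+\lambda$. The condition $A(g^{-1}p)=g^{-1}q$ on $g\in J$ is algebraic in $\lambda$. If it holds for infinitely many powers of $H$, it holds on all of $J$. As $\lambda\to\infty$, both $g^{-1}p$ and $g^{-1}q$ converge to fixed points of $H$. This contradicts \eqref{disjoint}.
\end{proof}

\begin{prop}\label{simultaneous}
Given finitely many dense representations of a link group, there is a diagram in which every crossing is good for all of them.
\end{prop}

\begin{proof}
Call a crossing \emph{bad} if it is not good for one of the given $\rho_i$. Start with a connected closed braid diagram $D_0$. Choose a rectangle in which the braid consists of all its strands, running vertically without crossings. Their labels $a_1,\dots,a_r$ generate $\Gamma$. Apply Lemma~\ref{generic} to $a=a_1$, and write $h=s_d\cdots s_1$ with each $s_l\in\{a_1^{\pm1},\dots,a_r^{\pm1}\}$.

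Start a finger on the left side of the first strand. A \emph{lap} takes the finger to the right across all the strands and back, moving slightly upward all the time so that its path remains embedded. We let it pass under at just one of these $2r$ meetings, and so conjugate its label by any chosen $a_j^{\pm1}$. A \emph{round} consists of $d$ laps, conjugating by $s_1,\dots,s_d$ in turn. Let $D_k$ be the diagram after $k$ rounds. The tip of its finger has label $u_k$.

At a crossing created in round $k+1$, the labels generate a group $\langle wu_kw^{-1},a_j\rangle$, where $w=s_l\cdots s_1$ and $0\leq l\leq d$. The crossing is good for $\rho_i$ if $\rho_i(u_k)$ moves every fixed point of $\rho_i(w^{-1}a_jw)$. There are finitely many such points, independently of $k$. By Lemma~\ref{generic}, there is $k_0$ such that no bad crossing is created after the first $k_0$ rounds. Thus, for every $k\geq k_0$, the bad crossings of $D_k$ are crossings of $D_{k_0}$, with the same labels.

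Let $Z_i\subset\CP$ be the finite set of fixed points of the $\rho_i$-images of the labels of $D_{k_0}$. By Lemma~\ref{generic} again, we can choose $k\geq k_0$ such that $u=u_k$ satisfies
\begin{equation}\label{moveoff}
\rho_i(u)(Z_i)\cap Z_i=\emptyset\quad\text{for all } i.
\end{equation}

The finger of $D_k$ occupies a thin disk $\Phi$ in the projection sphere, and every crossing lies outside $\Phi$ or on its boundary. The complement of $\Phi$ is also a disk. In it, choose disjoint paths from the tip of the finger to a corner at each bad crossing. These paths meet only edges of $D_0$, which carry their original labels. Push new fingers along the paths, always passing over. They all have label $u$, and by \eqref{moveoff} they create no bad crossings. Finally, perform an insertion at each bad crossing. By \eqref{five} and \eqref{moveoff}, none of the resulting crossings is bad.
\end{proof}

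\subsection{Representations with small image}

\begin{prop}\label{small}
Let $\rho$ be a non-abelian representation of a knot group that is reducible or has finite image. Then some diagram produces $\rho$.
\end{prop}

\begin{proof}
The image of each meridian has exactly two fixed points. For finite image this is clear. In the reducible case we may take $\rho$ upper triangular. All meridians then have the same diagonal $(m,m^{-1})$, and $m\neq\pm1$ because $\rho$ is non-abelian. Call the pair of fixed points the \emph{axis} of the meridian. All meridians have the same trace, so two with the same axis have equal or inverse images.

We first find a diagram in which the overpass and the lower edges have different axes at every crossing. Suppose that at some crossing they have the same axis $P$. The group $\rho(\Gamma)$ does not preserve $P$, since otherwise all meridians would have axis $P$ and $\rho$ would be abelian. So some label does not preserve $P$. Follow an embedded path from a corner at the crossing until it first meets an edge whose label $u$ does not preserve $P$. Every label $a$ met earlier, or present at the crossing, preserves $P$. Hence $\rho(a)\neq\rho(u)^{\pm1}$, and $a$ and $u$ have different axes. Push a finger with label $u$ back along the path, always passing over, and perform an insertion. By \eqref{five} and $\rho(u)^{\pm1}P\neq P$, the axes differ at all the new crossings. The number of crossings with equal axes has dropped, and induction gives the required diagram.

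In a finite subgroup of $\SL$ the stabilizer of a point is cyclic, so different axes are disjoint. All crossings are then good, and Corollary~\ref{open} applies. In the upper triangular case, let $\xi(x)$ be the fixed point of $\rho(\mu_x)$ other than $\infty$. This is a decoration, and it is admissible because the axes $\{\xi(x),\infty\}$ and $\{\xi(y),\infty\}$ differ at each crossing.
\end{proof}

\section{All Components from One Diagram}\label{all}

We can now assemble the main theorem.

\begin{thm}\label{main}
Let $L$ be any link and $K$ any knot in $S^3$.
\begin{enumerate}
\item There is a diagram of $L$ that produces a Zariski open dense subset of every component of $X(L)$ containing the character of a dense representation. It can be chosen to produce also any prescribed finite set of dense representations. If $L$ is hyperbolic, these components include all canonical components.
\item There is a diagram of $K$ that produces a Zariski open dense subset of every component of $X(K)$ containing an irreducible character. It can be chosen to produce also any prescribed finite set of irreducible representations with infinite image.
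\item A representation of the group of $K$ is produced by some diagram if and only if it is non-abelian. Finitely many diagrams suffice to produce all non-abelian representations.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), choose a dense representation on each of the finitely many components in question, and add the prescribed ones. Proposition~\ref{simultaneous} gives a diagram $D$ such that $U(D)$ contains all their characters. A non-empty Zariski open subset of an irreducible variety is dense, so (1) follows from Corollary~\ref{open}. Part (2) follows from (1) and Lemma~\ref{dense}.

A non-abelian representation of a knot group is produced by some diagram, by (2) and Proposition~\ref{small}. For an abelian representation all meridians have the same image, so no decoration is admissible. For the last statement, fix a component $x_0$ of $\partial\widetilde M$. The map $(\rho,\xi)\mapsto(\rho,\xi(x_0))$ identifies the decorated representations with an algebraic subset of $\operatorname{Hom}(\Gamma,\SL)\times\CP$. The pairs admissible for a given diagram form a Zariski open subset. The Zariski topology is Noetherian, so the union of these subsets over all diagrams is a finite union.
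\end{proof}

Every homomorphism from a knot group to $\PSL$ lifts to $\SL$, so the theorem also accounts for the $\PSL$ representations considered in \cite{PT}. We next show that the number of diagrams in (3) cannot be bounded.

\begin{prop}\label{sharp}
Let $r$ be the least number of generators of $H_1(\Sigma)$, where $\Sigma$ is the double branched cover of a knot $K$. Given fewer than $r$ diagrams of $K$, there is an irreducible representation with finite image that none of them produces.
\end{prop}

\begin{proof}
The group $H_1(\Sigma)$ has odd order, so $\dim H_1(\Sigma;\mathbb F_p)=r$ for some odd prime $p$. Regard a Fox $p$-coloring as a function $f$ from the set of all meridians $\mu_x$ to $\mathbb F_p$ with $f(aba^{-1})=2f(a)-f(b)$. It is classical that these functions form a vector space of dimension $r+1$.

Select one crossing in each of the given diagrams, and require that the overpass and a lower edge have the same color there. This imposes at most $r-1$ linear conditions, so some non-constant $f$ satisfies them. With $\zeta=e^{2\pi i/p}$, put
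\[
A_j=\mat{0}{\zeta^j}{-\zeta^{-j}}{0}.
\]
Then $A_jA_kA_j^{-1}=A_{2j-k}$, so $\rho(a)=A_{f(a)}$ defines a representation with finite image. The fixed sets $\{\pm i\zeta^j\}$ are pairwise disjoint, so $\rho$ is irreducible. At each selected crossing the two meridians have the same image, and no decoration is admissible.
\end{proof}

\begin{example}
Let $q\geq3$ be odd, and let $K$ be the pretzel knot $P(3,\dots,3)$ with $q$ columns. Three half-twists act trivially on $3$-colorings, so $K$ has as many $3$-colorings as the unlink with $q$ components. Hence $r\geq q-1$. These knots are prime and alternating and are not $(2,n)$ torus knots, so they are hyperbolic \cite{Men}. Thus, even for hyperbolic alternating knots, Theorem~\ref{main}(2) becomes false if one asks for the whole of every component, or drops the words ``with infinite image''.
\end{example}

\section{3-braids with No Taut Diagram}\label{braids}

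Let $K_n$ be the closure of the braid
\[
(\sigma_1\sigma_2)^{3n}\sigma_1\sigma_2^{-1}=\sigma_1^2(\sigma_2\sigma_1)^{3n-1},\qquad n\geq1,
\]
and let $M$ be its exterior. The second word is positive and has length $6n$, so $K_n$ is a fibered knot of genus $3n-1$ \cite{Sta}.

A \emph{spanning surface} is a connected, properly embedded surface $F\subset M$, possibly non-orientable, whose boundary is one curve meeting a meridian once. Its boundary slope is an integer $e(F)$. As in \cite{PT}, incompressibility and boundary incompressibility refer to embedded disks. Thus $F$ is incompressible if the boundary of every disk $\Delta$ with $\Delta\cap F=\partial\Delta$ bounds a disk in $F$. It is boundary incompressible if, whenever the boundary of a disk $\Delta$ is the union of arcs $\Delta\cap F$ and $\Delta\cap\partial M$, the first arc cuts a disk off $F$.

We will show that a non-orientable spanning surface with both properties is too small to be a checkerboard surface of a taut diagram. Until the end of subsection~\ref{estimate}, $F$ is an incompressible and boundary incompressible spanning surface for $K_n$. \emph{The constants implied by $O(\cdot)$ depend neither on $n$ nor on $F$.}

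\subsection{The complement of the axis}
Let $N$ be a tubular neighborhood of the braid axis, and let $W$ be the closure of $M-N$. Write $T_0=\partial N$ and $T_1=\partial M$. Twisting along a disk bounded by the axis identifies $W$, together with its fibration over the circle, with the corresponding manifold for the braid $\sigma_1\sigma_2^{-1}$. So $W$ does not depend on $n$.

The fiber is a four-holed sphere $S$, and the monodromy has the following standard description. Form $S$ from $(\R^2/2\Z^2)/\pm1$ by replacing each of the four images of $\Z^2$ with its circle of directions. Let $\phi\colon S\to S$ be induced by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then
\[
W=(S\times\R)\big/\,(x,t)\sim(\phi(x),t+1).
\]
We call the $\R$ direction \emph{vertical}. Let $\partial_0,\partial_1,\partial_2,\partial_3$ be the boundary circles of $S$ at $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, oriented as the boundary of $S$. The circle $\partial_0$ lies on $T_0$. The other three are meridians of $K_n$, and $\phi$ permutes them cyclically in this order.

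Let $\alpha_1,\alpha_2,\alpha_3\subset S$ be the images of the segments from the origin to $(1,0)$, $(0,1)$, $(1,1)$. Two segments from the origin that form a basis of $\Z^2$ give disjoint arcs. Hence the $\alpha_i$ are disjoint and cut $S$ into a disk, and also
\begin{equation}\label{alphadisjoint}
\alpha_i\cap\phi(\alpha_i)=\emptyset\qquad(i=1,2,3).
\end{equation}

The integer $n$ enters in two ways. The meridian of $N$ is a fixed class on $T_0$ plus or minus $n[\partial_0]$. Also, since $K_n$ links the axis three times, a fixed curve on $T_1$ meeting a meridian once has slope $9n$ plus a constant.

\subsection{Positioning the surface}
Let $k$ be the least number of points in which a surface isotopic to $F$ meets the axis transversally. It is odd, since it agrees modulo $2$ with the linking number.

If $k\geq3$, isotope $F$ so that $F\cap N$ consists of $k$ meridian disks. If $k=1$, consider all positions of $F$ transverse to $T_0$ in which $F\cap T_0$ is a single curve having intersection number $\pm1$ with $\partial_0$. Choose one that maximizes $\chi(F\cap W)$; this quantity is at most $2$.

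Put $G=F\cap W$, and make $\partial G$ transverse to the fibers. It meets each fiber in $k$ points of $\partial_0$ and in one point of each other $\partial_i$. We will isotope $G$ only within $W$, always ending with $\partial G$ transverse to the fibers. Such isotopies preserve the choices just made.

\begin{definition}
A \emph{reducing disk} is an embedded disk $\Delta\subset W$ bounded by an arc $\delta\subset G$ and the arc $\eta=\Delta\cap\partial W$, with the following properties. The intersection $\Delta\cap G$ consists of $\delta$ and closed curves. The arc $\eta$ misses some fiber, and joins the two boundary circles of one of the annuli obtained by cutting $\partial W$ along $\partial G$.
\end{definition}

\begin{lemma}\label{position}
The surface $G$ is incompressible in $W$, and there is no reducing disk. If $k=1$, then $F\cap N$ is incompressible in $N$.
\end{lemma}

\begin{proof}
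The boundary of a compressing disk $\Delta$ for $G$ bounds a disk in $F$ containing a component of $F\cap N$. Since $M$ is irreducible, replacing that disk by $\Delta$ is an isotopy of $F$. This contradicts the minimality of $k$. If $k=1$, the boundary of a compressing disk for $F\cap N$ bounds a disk in $F$ containing the curve $F\cap T_0$. This essential curve of $T_0$ then bounds a disk in $W$, which is impossible.

Let $\Delta$ be a reducing disk. As $G$ is incompressible, we can remove the closed curves of $\Delta\cap G$ by disk exchanges. Suppose $\eta\subset T_1$. Then $\delta$ cuts a disk off $F$. The union of that disk and $\Delta$ is a disk whose boundary has intersection number $\pm1$ with $\partial F$, although $K_n$ is non-trivial.

So $\eta\subset T_0$. Push $F$ across $\Delta$ into $N$. This cuts $G$ along $\delta$ and performs a band surgery on $F\cap T_0$ along $\eta$. If $k\geq3$, two adjacent meridian disks merge into a boundary-parallel disk, which can be pushed out of $N$. This lowers $k$. If $k=1$, the band joins the two sides of one curve, so the result is one curve. It still meets once the fiber that $\eta$ misses, and $\chi(F\cap W)$ has increased. Both outcomes contradict our choices.
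\end{proof}

\subsection{A level of bounded complexity}
Let $\Lambda_t\subset S$ be the intersection of the preimage of $G$ with $S\times\{t\}$, so that $\Lambda_{t+1}=\phi(\Lambda_t)$. Following the slopes of such levels is a method of Hatcher and Thurston \cite{HT} and Floyd and Hatcher \cite{FH}; see \cite{Prz} for non-orientable surfaces. We need only one suitable level.

\begin{lemma}\label{level}
After an isotopy of $G$, the level $\Lambda_0$ consists of $(k+3)/2$ arcs, and meets each arc $\phi^j(\alpha_i)$, $j\in\{-1,0,1\}$, transversally in $O(k)$ points.
\end{lemma}

\begin{proof}
Perturb $G$ so that the projection to the circle is a Morse function on $G$ with distinct critical values. Up to isotopy, consecutive regular levels differ by a band surgery or by the birth or death of a trivial circle. Every arc of a regular level is essential in $S$, since an outermost inessential arc would cut off a reducing disk. Each $\partial_i$ contains an endpoint of an arc, so no closed curve of a level is parallel to $\partial S$.

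The essential non-peripheral curves in $S$ are classified by their slopes in $\Q\cup\{\infty\}$. Curves of slopes $p/q$ and $r/s$ have intersection number $2|ps-qr|$. An essential arc is disjoint from exactly one such curve up to isotopy, and we give the arc that slope. There are finitely many arcs of each slope, up to isotopies that may move endpoints along $\partial S$.

Two arcs from consecutive levels can be isotoped to meet in at most four points. The curve associated with an arc consists of at most two parallel copies of it and at most two arcs parallel to $\partial S$. Hence the slopes $p/q$, $r/s$ of arcs from consecutive levels satisfy $|ps-qr|=O(1)$.

On slopes, $\phi$ has the attracting fixed point $(\sqrt5-1)/2>0$ and the repelling fixed point $-(\sqrt5+1)/2<0$, both irrational. So all arcs of $\Lambda_t$ have negative slope for $t\ll0$ and positive slope for $t\gg0$. Take the last regular level containing an arc of negative slope, say $-r/s$ with $r,s\geq1$, and let $\Lambda$ be the next level. Every arc of $\Lambda$ has a slope $p/q$ with $p,q\geq0$, and
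\[
p+q\leq ps+qr=O(1).
\]
Thus the arcs of $\Lambda$ lie in a finite set of isotopy classes, independent of $n$ and $F$.

Suppose that $\Lambda$ contains an essential closed curve. It has the same slope as the arcs of $\Lambda$. It separates $S$, so the band leading back to the previous level lies on one side of it. A parallel copy on the other side misses the previous level, and so has slope $-r/s$. This is a contradiction.

Translate $G$ vertically so that $\Lambda$ becomes $\Lambda_0$, and remove its trivial circles using the incompressibility of $G$ and the irreducibility of $W$. For each collection of our finitely many classes that can be realized disjointly, fix representatives transverse to the arcs $\phi^j(\alpha_i)$. A fiber-preserving isotopy makes $\Lambda_0$ a union of $(k+3)/2$ close parallel copies of such representatives.
\end{proof}

\subsection{Cutting the surface into disks}
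From now on $\Lambda_0$ is fixed, in general position. Let $G'\subset S\times[0,1]$ be the result of cutting $G$ along $\Lambda_0$. It is incompressible, because $G$ is and $\Lambda_0$ consists of arcs.

Isotope the arcs of $\partial G$ in each annulus $Q_i=\partial_i\times[0,1]$ to linear helices, keeping their endpoints fixed. Let $t_i\in\R$ be the total signed number of turns of the helices in $Q_i$. There are $k$ helices in $Q_0$ and one in each other $Q_i$. The numbers of turns of two disjoint helices differ by less than one, and disjoint linear helices cannot cross a vertical segment in opposite directions. So a generic vertical segment of $Q_i$ meets $\partial G$ in $|t_i|+O(k)$ points, always with the same sign. In particular, \emph{the part of it between two consecutive points satisfies the conditions on $\eta$ in the definition of a reducing disk.}

\begin{lemma}\label{cut}
We have $|t_i|=|t_0|+O(k)$ for $i=1,2,3$, and $-\chi(G)\leq O(|t_0|+k)$. Moreover, there is a constant $C_0$ such that, if $|t_0|\geq C_0k$, then the signs $\varepsilon_i$ of the $t_i$ satisfy
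\begin{equation}\label{signs}
k\varepsilon_0+\varepsilon_1+\varepsilon_2+\varepsilon_3=0,
\end{equation}
and, if in addition $k\geq3$, the surface $G$ is orientable.
\end{lemma}

\begin{proof}
Let $R_i=\alpha_i\times[0,1]$. No arc of $G'\cap R_i$ has both ends on the same vertical side, since an outermost such arc would cut off a reducing disk. The top and bottom sides of $R_i$ meet $G'$ in $O(k)$ points by Lemma~\ref{level}. Counting endpoints gives $|t_i|=|t_0|+O(k)$.

Define the \emph{width} of an arc in $R_i$ to be the distance between the projections of its ends to $\alpha_i$. By general position, all arcs of $G'\cap R_i$ have positive width. Isotope $G'$, keeping its boundary fixed, to minimize the sum of the widths of all these arcs. Only finitely many values are possible, as the endpoints are fixed. By incompressibility we may then remove the closed curves of $G'\cap R_i$ without changing the arcs. We may also make each arc the graph of a function over a subinterval of $\alpha_i$. To see this, bend the top and bottom of $R_i$ outward to strictly convex curves, and replace the arcs by straight chords.

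Cutting $S\times[0,1]$ along the $R_i$ gives a ball $B$. Its boundary consists of a top disk, a bottom disk, and a side annulus ruled by vertical segments. The pieces of $G'$ are incompressible in $B$, so they are disks. We have cut $G$ into disks along $O(|t_0|+k)$ arcs, which gives the bound on $\chi(G)$.

\smallskip
\textit{Claim.} A generic vertical segment in the side of $B$ meets each of these disks at most once.

Suppose not. Since each disk separates $B$, some two consecutive intersection points on the segment lie on the same disk. The subsegment $\eta$ between them and an arc in that disk together bound a disk $\Delta\subset B$ whose interior misses $G'$. If $\eta\subset\partial W$, then $\Delta$ is a reducing disk. Otherwise $\eta$ lies in some $R_i$, over a point $z\in\alpha_i$. It joins two arcs, whose ends lie over points $x<z<y$ and $x'<z<y'$. Pushing $G'$ across $\Delta$ replaces these arcs by one from $x$ to $x'$ and one from $y$ to $y'$. This lowers the total width, because
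\[
|x-x'|+|y-y'|<(y-x)+(y'-x').
\]
The claim follows.

\smallskip
By the claim, a vertical segment in $Q_0$ meets $|t_0|+O(k)$ different disks. Only $O(k)$ disks meet the top or the bottom of $B$. Choose $C_0$ so large that, when $|t_0|\geq C_0k$, some disk meets neither, and every helix in each $Q_i$ makes at least three turns in the direction $\varepsilon_i$. Assume that $|t_0|\geq C_0k$.

The boundary of a disk missing the top and the bottom meets some vertical segment exactly once. It is therefore essential in the side annulus, and the disk separates the top of $B$ from the bottom. Hence no disk meets both. If a disk misses the top, coorient it toward the side containing the top. Otherwise coorient it away from the side containing the bottom. By the claim, in both cases the coorientation points upward along the side of $B$. So the coorientations agree across the $R_i$. They give a coorientation of $G'$ that points upward along every helix.

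At an end of $\Lambda_0$ or $\Lambda_1$ on $\partial_i$, this coorientation points along $\partial_i$ in the direction $-\varepsilon_i$. A cooriented arc in $S$ determines opposite directions along $\partial S$ at its two ends. Summing over the arcs of $\Lambda_0$ gives \eqref{signs}.

If $k\geq3$, then \eqref{signs} forces $k=3$ and $\varepsilon_1=\varepsilon_2=\varepsilon_3=-\varepsilon_0$. Every arc of $\Lambda_0$ then has an end on $\partial_0$. Since $\phi$ preserves $\partial_0$ and its orientation, the coorientations of $\Lambda_0$ and $\Lambda_1$ match under $\phi$ at those ends, and hence along the whole arcs. So $G$ is two-sided, and therefore orientable.
\end{proof}

\subsection{Non-orientable surfaces are small}\label{estimate}

\begin{prop}\label{nonorientable}
For all sufficiently large $n$, every non-orientable, incompressible and boundary incompressible spanning surface $F$ for $K_n$ satisfies
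\[
b_1(F)\leq \frac n2+O(1),\qquad e(F)=9n+O(1).
\]
\end{prop}

\begin{proof}
Suppose that $k\geq3$. Then $G\cap T_0$ consists of $k$ meridians of $N$, so $|t_0|=kn+O(k)$. For large $n$, Lemma~\ref{cut} shows that $G$ is orientable. So is $F$, which is obtained from $G$ by adding disks. Hence $k=1$.

We claim that $t_0=O(1)$, and may assume $|t_0|\geq C_0$. By \eqref{signs}, the signs $\varepsilon_1,\varepsilon_2,\varepsilon_3$ are not all equal. Choose $i\in\{1,2,3\}$ with $\varepsilon_{i+1}=-\varepsilon_i$, the indices being read cyclically. Then $t_i+t_{i+1}=O(1)$ by Lemma~\ref{cut}.

For small $\theta>0$, consider the rectangle $R=\alpha_i\times[-1+\theta,1-\theta]$. By \eqref{alphadisjoint}, it embeds in $W$. Its top and bottom meet $G$ in $O(1)$ points, by Lemma~\ref{level}. Its side on $T_1$ lies in the embedded annulus $\partial_i\times[-1+\theta,1-\theta]$, which runs through $Q_{i+1}$ and then $Q_i$. In this annulus $\partial G$ makes $t_i+t_{i+1}+O(1)=O(1)$ turns in total. Straighten it there, by a level-preserving isotopy in a collar that is trivial at the two ends. That side of $R$ then meets $G$ in $O(1)$ points.

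The side of $R$ on $T_0$ meets $\partial G$ in $2|t_0|+O(1)$ points, all of the same sign, and consecutive points differ in height by less than one. No arc of $G\cap R$ has both ends on this side, since an outermost one would cut off a reducing disk. The other three sides carry $O(1)$ endpoints, so $t_0=O(1)$ as claimed.

By Lemma~\ref{cut}, all the $t_i$ are $O(1)$, and $-\chi(G)\leq O(1)$. Thus the two curves of $\partial G$ lie in a finite set of classes on $\partial W$ that does not depend on $n$. It follows that $e(F)=9n+O(1)$, and that $F\cap T_0$ meets a suitable meridian of $N$ in $n+O(1)$ points. Since $F\cap N$ is incompressible, that meridian bounds a disk meeting $F\cap N$ only in arcs, of which there are $n/2+O(1)$. They cut $F\cap N$ into incompressible surfaces in a ball, that is, into disks. Therefore $-\chi(F\cap N)\leq n/2+O(1)$, and
\[
b_1(F)=1-\chi(G)-\chi(F\cap N)\leq n/2+O(1).\qedhere
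\]
\end{proof}

\subsection{Checkerboard surfaces}
For a spanning surface put $\nu(F)=b_1(F)+e(F)/2$. This is one of the Euler-normalized Betti numbers studied in \cite{KPSR}. We use two properties of the Ozsv\'ath--Szab\'o invariant $\tau$, both found in \cite{Liv}. Changing a positive crossing to a negative one lowers $\tau$ by $0$ or $1$. For a knot that is the closure of a positive braid, $\tau$ equals the genus.

\begin{lemma}\label{checker}
Let $F_1,F_2$ be the checkerboard surfaces of a diagram of a knot $K$. At least one of them is non-orientable, and $\nu(F_1)+\nu(F_2)\geq4\tau(K)$.
\end{lemma}

\begin{proof}
Let the diagram have $c_+$ positive and $c_-$ negative crossings. At each crossing, the two strands run in the same direction along the band of exactly one of the two surfaces. That surface is non-orientable. The crossing contributes twice its sign to the slope of that surface, and nothing to the slope of the other. Hence $e(F_1)+e(F_2)=2(c_+-c_-)$. Euler's formula gives $b_1(F_1)+b_1(F_2)=c_++c_-$, and so $\nu(F_1)+\nu(F_2)=2c_+$.

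Fix a base point on the diagram. The crossing changes that make the diagram descending and those that make it ascending form complementary sets, and either set unknots $K$. One of them contains at most $c_+/2$ positive crossings. Therefore $\tau(K)\leq c_+/2$.
\end{proof}

\begin{thm}\label{notaut}
For all sufficiently large $n$, the knot $K_n$ is hyperbolic, and in every diagram of $K_n$ some checkerboard surface is compressible or boundary compressible. In particular, $K_n$ has no taut diagram.
\end{thm}

\begin{proof}
The map $\phi$ is pseudo-Anosov, so $W$ is hyperbolic \cite{ThuII}. The exteriors of the $K_n$ are Dehn fillings of $W$ along distinct slopes on $T_0$, so all but finitely many of them are hyperbolic \cite{Thu}.

Let $F$ be an incompressible and boundary incompressible spanning surface for $K_n$. If $F$ is orientable, it is an incompressible Seifert surface for a fibered knot, and so it is isotopic to the fiber. Then $\nu(F)=6n-2$. If $F$ is non-orientable and $n$ is large, Proposition~\ref{nonorientable} gives
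\[
\nu(F)\leq 5n+O(1)<6n-2.
\]
Suppose that both checkerboard surfaces $F_1,F_2$ of some diagram are incompressible and boundary incompressible. One of them is non-orientable, so
\[
\nu(F_1)+\nu(F_2)<12n-4=4\tau(K_n).
\]
This contradicts Lemma~\ref{checker}.
\end{proof}

\begin{remark}
The knots $K_n$ are distinct, as their genera differ. We have not computed how large $n$ must be. The hypothesis of \cite[Theorem 6.2]{PT} fails for every diagram of these knots, while by Theorem~\ref{main} each of them has a diagram whose equations determine every component containing an irreducible character.
\end{remark}

\end{document}
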